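\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{problem}{Problem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}\newcommand{\bK}{\mathbf{K}}\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}\newcommand{\bR}{\mathbf{R}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bW}{\mathbf{W}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cX}{\mathcal{X}}
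\newcommand{\E}{\mathbb{E}}\newcommand{\Do}{\mathrm{do}}\newcommand{\pa}{\mathrm{pa}}
\newcommand{\lr}{\leftrightarrow}\newcommand{\ov}{\overline}

\title{Identifying causal effects in stationary time series:\\ a complete criterion using infinite hedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Time series graphs reach into the infinite past, whereas the complete theory of causal effect identification was built for finite graphs. We determine which causal effects are identifiable from the law of a stationary time series with hidden confounding. The models are nonparametric, have time-invariant mechanisms and may contain unobserved component processes. We assume that the transition densities are continuous and positive, and that the process stays bounded in probability when variables are randomized. We prove that an effect is identifiable if and only if the infinite graph contains no hedge with finitely many roots. The hedge itself may be infinite. Excluding only finite hedges is not sufficient, and excluding all hedges is not necessary. We also prove that the finite marginal graphs of Gerhardus et al.\ characterize identifiability from finite time windows, which is a strictly stronger property. Both properties are decidable from the finite description of the graph.
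\end{abstract}

\tableofcontents

\section{Introduction}
Causal effect identification asks whether the result of an intervention is determined by the observational distribution and the causal graph. For finite graphs the answer is known. The ID algorithm \citep{tian2002} is complete \citep{shpitser2006,huang2006}, and it fails exactly when the graph contains a configuration called a \emph{hedge}.

A stationary time series has no first time step, so its time-resolved graph is infinite. To make finite methods available, \citet{gerhardus2023} compute the marginal graph that the infinite graph induces on a finite time window. They point out that conclusions about identifiability then depend on the chosen window and on the validity of the causal Markov condition. The underlying question remains: which effects does the law of the observed process determine?

In this paper, we answer this question by a necessary and sufficient graphical criterion. The criterion cannot be obtained by applying the finite theory to longer and longer pieces of the graph. If the past is cut off, then non-identifiable effects can appear identifiable. If the past is marginalized out, then identifiable effects can appear non-identifiable, for every window length. The true obstruction is a hedge that may extend into the infinite past but has only finitely many roots.

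\paragraph*{Related works}
The closest work is \citet{jahn2025}. It treats periodic graphs that have a first time step and bounded lags, with mechanisms that may change over time. In that setting all hedges are finite and the classical criterion applies, and the authors bound the segment that must be searched. Our setting has no first time step, requires time-invariant mechanisms and allows latent processes with unbounded memory. For stationary processes, \citet{eichler2007} give sufficient back-door and front-door criteria, and \citet{hochsprung2024} prove a global Markov property. Sufficient conditions for identification in linear models are given by \citet{thams2022}, \citet{hochsprung2025} and \citet{reiter2026}. \citet{rabel2026} develop sound identification strategies for general non-i.i.d.\ data and leave completeness in that generality open. We know of no earlier complete nonparametric criterion for stationary processes.

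Our proofs build on the following ideas. The factors $Q[\cdot]$ and their calculus on finite graphs are due to \citet{tian2002}, see also \citet{richardson2023}. Witnessing a hedge by parities is due to \citet{shpitser2006}. Conditioning on an infinite past requires an exchange of intersection and supremum of $\sigma$-fields. This exchange can fail \citep{vanhandel2012} and is known for nondegenerate stationary Markov models \citep{vanhandel2009,tong2012}. We prove the non-stationary version that we need by a swapping argument in the style of uniqueness proofs for one-dimensional Gibbs measures \citep{georgii2011}.

\paragraph*{Structure and main results of this work}
Section~\ref{sec:prelim} introduces the graphs and models. Section~\ref{sec:problem} states the problem and gives four rules for computing with infinite interventions. Section~\ref{sec:main} first shows why three natural approaches fail. It then gives the complete criterion (\textbf{Theorem~\ref{thm:main}}), characterizes identifiability from finite windows (\textbf{Theorem~\ref{thm:window}}) and shows that both are decidable (\textbf{Theorem~\ref{thm:decide}}). Section~\ref{sec:conclusions} concludes. Sections~\ref{sec:examples} and~\ref{sec:proofs} verify the examples and contain the remaining proofs.

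\section{Preliminaries}\label{sec:prelim}

\subsection{Basic graphical concepts and notation}
A \emph{ts-DAG} $\cD$ is a directed acyclic graph on $\bV=\bI\times\mathbb Z$, with $\bI$ finite, whose edges are invariant under time shifts, never point backwards in time and have lag at most some $\ell\geq1$. The components split into observable and unobservable ones, $\bI=\bI_O\,\dot\cup\,\bI_L$. Graphs with bidirected edges are included: we replace each such edge by a parentless unobservable component, as in the canonical ts-DAG of \citet{gerhardus2023}.

We write $t(v)$ for the time of a vertex, $\pa(v)$ for its parents, and $\bV_{<s}$, $\bV_{\leq s}$ for the vertices before, or up to, time $s$. The total order $\prec$ sorts vertices by time and, within a time step, by a fixed topological order. All paths are finite. For vertex sets, $\bW_n\to\bW$ means that the indicator functions converge pointwise.

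\subsection{The ADMG latent projection}
Given a set $\bO\subseteq\bV_{\leq0}$ of observed vertices, call all other vertices \emph{latent}. Call a path \emph{latent} if its middle vertices are latent. The \emph{projection} $\cG$ has vertex set $\bO$. It has the edge $v\to w$ if $\cD$ has a directed latent path from $v$ to $w$. It has the edge $v\lr w$ if $\cD$ has a latent path $v\leftarrow\cdots\leftarrow u\to\cdots\to w$, called a \emph{confounding path} with \emph{top} $u$. We use the sets
\[
\bO_p=\bI_O\times\{-p,\dots,0\},\qquad \bO_\infty=\bI_O\times\{\dots,-1,0\}
\]
and denote their projections by $\cG_p$ and $\cG_\infty$. For finite $p$, the graph $\cG_p$ is the marginal ts-ADMG of \citet{gerhardus2023}. In $\cG_\infty$, lags and degrees can be unbounded.

Let $\cG[\bF]$ be the subgraph induced by $\bF\subseteq\bO$. The set $\bF$ is \emph{connected} if any two of its vertices are joined by a path of bidirected edges in $\cG[\bF]$. The \emph{districts} of $\cG[\bF]$ are the maximal connected subsets of $\bF$. Let $\ov\bF$ consist of $\bF$ and all latent vertices with a directed latent path to $\bF$. If $\bF_1,\bF_2$ are disjoint and not joined by a bidirected edge, then $\ov{\bF_1}\cap\ov{\bF_2}=\emptyset$. Indeed, otherwise the last common vertex of two such paths would be the top of a confounding path.

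\subsection{Causal graphical time series models}
A \emph{model} on $\cD$ assigns to each component $i$ a Polish space $\cX_i$, a reference probability measure $\mu_i$ with full support, and a \emph{mechanism} $\kappa_i$. The mechanism is the conditional $\mu_i$-density of $X_{(i,t)}$ given its parents, and it is the same for all $t$. For $v=(i,t)$ we write $\mu_v=\mu_i$ and $\kappa_v(x)=\kappa_i(x_v\mid x_{\pa(v)})$. We set $\mu_\bN=\bigotimes_{v\in\bN}\mu_v$. For finite $\bW\subseteq\bV$, let
\[
P^{\bW}=\Big(\prod_{v\in\bW}\kappa_v\Big)\,\mu_\bV .
\]
Under this law the vertices in $\bW$ follow their mechanisms and all others are randomized.

\begin{definition}[Regular model]\label{def:regular}
A model is \emph{regular} if
\begin{enumerate}
\item[(R1)] each $\kappa_i$ is jointly continuous and strictly positive, and
\item[(R2)] for each $i$, the laws of $X_{(i,t)}$ under $P^\bW$, over all $t$ and all finite $\bW$, form a tight family.
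\end{enumerate}
\end{definition}

\noindent Condition (R1) says that all mechanisms are noisy, and (R2) says that randomizing variables does not make the system explode. We assume no mixing condition.

\begin{proposition}\label{prop:classes}
The following models are regular.
\begin{enumerate}
\item Models with finite state spaces and positive transition probabilities.
\item Real-valued models $X_v=f_i(X_{\pa(v)})+e_v$, with $\mu_i$ standard normal, that satisfy three conditions. The independent noises $e_v$ are integrable and have continuous positive Lebesgue densities. Each $f_i$ is continuous with $|f_i(x)|\leq a+\sum_{j,\tau}c_{ij\tau}|x_{(j,t-\tau)}|$, where $c_{ij\tau}\geq0$. The matrix $C=(\sum_\tau c_{ij\tau})_{ij}$ has spectral radius less than one.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:laws}
In a regular model, $P^\bW$ has a unique extension to all $\bW\subseteq\bV$ such that $\bW_n\to\bW$ implies $P^{\bW_n}\to P^\bW$ weakly. The law $P^\bV$ is the unique stationary law with the given mechanisms.
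\end{proposition}

\section{Identification from a stationary law}\label{sec:problem}

\subsection{Definition of identifiability}
Fix an integer $m\geq0$ and disjoint non-empty sets $\bA,\bY\subseteq\bO_m$ of treatments and outcomes. Draw the variables in $\bV_{<-m}$ from $P^\bV$. Then generate the later variables by their mechanisms, except that $X_\bA$ is set to $x$. The resulting law $P(\,\cdot\mid\Do(x))$ of $X_\bY$, as a function of $x$, is the \emph{effect} of $\bA$ on $\bY$.

\begin{definition}[Identifiability]
The effect is \emph{identifiable from $\bO_p$} if the following holds. Whenever two regular models on $\cD$ have the same $(\cX_i,\mu_i)$ for $i\in\bI_O$ and the same stationary law of $X_{\bO_p}$, they have the same effect. For $p=\infty$ we simply say \emph{identifiable}.
\end{definition}

\noindent By stationarity, the law of $X_{\bO_\infty}$ determines the law of the whole observed process.

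\begin{problem}\label{problem}
Characterize, and decide from the finite description of $\cD$, whether the effect is identifiable and whether it is identifiable from some finite window.
\end{problem}

\subsection{Reduction to randomized laws}
Let $\bO=\bO_p$ with $m\leq p\leq\infty$, and let $\cG=\cG_p$. For $\bF\subseteq\bO$, let $Q[\bF]$ be the law of $X_\bO$ under $P^{\ov\bF}$. Thus $Q[\bF]$ describes an experiment that randomizes $\bO\setminus\bF$, which may be an infinite set. Let $\bY^*$ consist of $\bY$ and its ancestors in $\cG[\bO\setminus\bA]$.

\begin{proposition}\label{prop:reduction}
The stationary law of $X_\bO$ is $Q[\bO]$. The law $Q[\bY^*]$ determines the effect.
\end{proposition}

It therefore suffices to compute $Q[\bY^*]$ from $Q[\bO]$. These laws can be mutually singular, so one cannot simply multiply and divide densities as in a finite graph. The following rules replace those operations.

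\begin{proposition}\label{prop:rules}
Let $\bF\subseteq\bO$. In 2 and 3, let $\bF=\bF_1\,\dot\cup\,\bF_2$ with no bidirected edge between $\bF_1$ and $\bF_2$. In every regular model the following hold.
\begin{enumerate}
\item \emph{Marginalizing.} Suppose $\bH\subseteq\bF$ and no directed edge leads from $\bF\setminus\bH$ to $\bH$. Then $Q[\bH]$ arises from $Q[\bF]$ by redrawing $X_{\bF\setminus\bH}$ independently from $\mu_{\bF\setminus\bH}$.
\item \emph{Splitting.} Let $v$ be the $\prec$-last vertex of $\bF_2$. Then $Q[\bF\setminus\{v\}]$ arises from $Q[\bF]$ by replacing the conditional law of $X_v$ given all earlier observed variables with $\mu_v$. The result does not depend on versions of conditional laws.
\item \emph{Merging.} Let $q_j^T$ be the density of the marginal of $Q[\bF_j]$ on the observed vertices with time at least $-T$. Then $q_1^Tq_2^T\mu_\bO\to Q[\bF]$ weakly as $T\to\infty$.
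\item \emph{Limits.} If $\bF_n\to\bF$, then $Q[\bF_n]\to Q[\bF]$ weakly.
\end{enumerate}
\end{proposition}

\noindent Call $\bF$ \emph{recoverable} if any two regular models that share $Q[\bO]$ also share $Q[\bF]$. Applying rule 2 repeatedly and then rule 4 removes all of $\bF_2$. Together with rule 3, this shows for $\bF=\bF_1\,\dot\cup\,\bF_2$ as above that
\begin{equation}\label{eq:iff}
\bF\text{ is recoverable}\quad\Longleftrightarrow\quad\bF_1\text{ and }\bF_2\text{ are recoverable.}
\end{equation}

\section{Hedges in infinite time series graphs}\label{sec:main}

\begin{definition}[Hedge, adapting \citet{shpitser2006}]\label{def:hedge}
A \emph{hedge} in $\cG$ is a pair of sets $\bR\subseteq\bF\subseteq\bO$ such that
\begin{enumerate}
\item[(H1)] the \emph{root set} $\bR$ is a non-empty connected subset of $\bY^*$,
\item[(H2)] $\bF$ is connected and contains a vertex of $\bA$, and
\item[(H3)] every vertex of $\bF\setminus\bR$ has a directed path to $\bR$ in $\cG[\bF]$.
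\end{enumerate}
The hedge is \emph{finite} if $\bF$ is finite, and \emph{finitely rooted} if $\bR$ is finite.
\end{definition}

\noindent A finite graph has such a pair exactly when it has a hedge in the usual sense, that is, exactly when the ID algorithm fails.

\subsection{Approaches that do not work in general}\label{sec:fail}
In the following examples all named components are observable and all edges repeat for every $t$. Section~\ref{sec:examples} verifies the claims.

\begin{example}[Cutting off the past]\label{ex:cut}
Take the edges $a_t\to b_t$, $b_{t-1}\to b_t$, $a_{t-1}\lr b_t$ and $a_{t-2}\lr b_t$, with $\bA=\{b_{-1}\}$ and $\bY=\{b_0\}$. There is no finite hedge in $\cG_\infty$, so the ID algorithm succeeds on every finite segment containing $\bA\cup\bY$. Yet two regular linear Gaussian models have the same observed law, while $\E[b_0\mid\Do(b_{-1}=x)]$ is $0$ in one and $x/2$ in the other.
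\end{example}

\begin{example}[Marginalizing the past]\label{ex:window}
Take the edges $a_t\to b_t$, $b_{t-1}\to a_t$, $a_{t-1}\lr a_t$ and $b_{t-1}\lr b_t$, with $\bA=\{a_0\}$ and $\bY=\{b_0\}$. Every finite marginal graph $\cG_p$ has a hedge. Yet the effect is identifiable.
\end{example}

\begin{example}[Excluding all infinite hedges]\label{ex:roots}
Take $\bA=\{a_0\}$, $\bY=\{r_0\}$ and the edges
\begin{gather*}
z_t\to a_t,\quad a_{t-1}\to a_t,\quad a_t\to r_t,\quad s_t\to y_t,\quad y_{t-1}\to y_t,\quad y_t\to r_t,\\
z_{t-1}\lr a_t,\quad z_t\lr s_t,\quad s_{t-1}\lr s_t,\quad s_t\lr r_t.
\end{gather*}
The graph $\cG_\infty$ has a hedge. Yet the effect is identifiable.
\end{example}

\subsection{General solution to the identification problem}

\subsubsection{Identification from the whole process}

\begin{theorem}[Complete criterion]\label{thm:main}
Let $\cD$ be any ts-DAG. The effect of $\bA$ on $\bY$ is identifiable if and only if $\cG_\infty$ contains no finitely rooted hedge.
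\end{theorem}

\noindent The two directions are the case $p=\infty$ of the next two propositions.

\begin{proposition}\label{prop:sound}
Let $m\leq p\leq\infty$. If $\cG_p$ has no finitely rooted hedge, then the effect is identifiable from $\bO_p$.
\end{proposition}

\begin{proof}
Let $\bR\subseteq\bY^*$ be finite, non-empty and connected. Define a decreasing transfinite sequence starting at $\bF_0=\bO$. To obtain $\bF_{\xi+1}$, keep $\bR$ and its ancestors in $\cG[\bF_\xi]$, and then keep the district of the remaining graph that contains $\bR$. At limit ordinals take intersections. Since $\bO$ is countable, the sequence stabilizes at a countable ordinal, at a set $\bF(\bR)\supseteq\bR$. Every $\bF_\xi$ is recoverable. This follows from rule 1 and \eqref{eq:iff} at successor steps, and from rule 4 along a cofinal sequence at limit steps.

The set $\bF(\bR)$ is connected and satisfies (H3). As there is no finitely rooted hedge, it avoids $\bA$. By (H3) it then lies in $\bY^*$, and hence in the district $\bS$ of $\cG[\bY^*]$ that contains $\bR$.

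Now let $\bS$ be any district of $\cG[\bY^*]$, and exhaust it by finite connected sets $\bR_1\subseteq\bR_2\subseteq\cdots$. Then $\bR_n\subseteq\bF(\bR_n)\subseteq\bS$, so $\bF(\bR_n)\to\bS$ and $\bS$ is recoverable. By \eqref{eq:iff}, finite unions of districts are recoverable, and by rule 4 so is $\bY^*$. Proposition~\ref{prop:reduction} completes the proof.
\end{proof}

\noindent The last paragraph explains why infinite root sets are harmless: an infinite district can be approximated from within. The proof also shows that the four rules suffice to derive every identifiable effect.

\begin{proposition}\label{prop:witness}
Let $m\leq p\leq\infty$, and let $\cG_p$ have a finitely rooted hedge. Then there are two regular models with different effects and the same stationary law on $\bO_{p-m}$, where $\infty-m=\infty$. They differ only in the mechanism of one component. Their state spaces are countable, and finite if the hedge is finite.
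\end{proposition}

\begin{remark}
The classical construction sends a parity of uniform bits through the hedge. For an infinite hedge this parity is undefined, and adding a fixed amount of noise at each vertex would erase it. In Section~\ref{sec:witness}, we use bits so biased that only finitely many are flipped, and we cancel the noise of each mechanism exactly. We then superpose independent copies of the construction at all time shifts to obtain stationarity. Real-valued witnesses result from replacing state number $j$ by a uniform point of the interval $(j,j+1)$.
\end{remark}

\subsubsection{Identification from finite windows}

\begin{theorem}[Finite windows]\label{thm:window}
Let $p\geq m$ and $q\geq0$ be integers.
\begin{enumerate}
\item If $\cG_p$ has no hedge, then the effect is identifiable from $\bO_p$.
\item If the effect is identifiable from $\bO_q$, then $\cG_{q+m}$ has no hedge.
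\end{enumerate}
Hence some finite window identifies the effect if and only if the ID algorithm succeeds on some marginal ts-ADMG. The same holds if only finite state spaces are allowed.
\end{theorem}

\begin{proof}
All hedges of a finite graph are finite. Apply Propositions~\ref{prop:sound} and~\ref{prop:witness}.
\end{proof}

\noindent Part 1 is the expected soundness of the ID algorithm. Part 2 is not a consequence of its classical completeness, because a stationary law on one window also reveals all shifted windows. It shows that this extra information can shorten the required window by at most $m$ steps.

\subsubsection{Deciding the criteria}

\begin{theorem}[Decidability]\label{thm:decide}
There is an algorithm that, given $\cD$, $\bI_O$, $\bA$ and $\bY$,
\begin{enumerate}
\item decides whether the effect is identifiable,
\item decides whether it is identifiable from some finite window and, if so, finds the least $p\geq m$ for which $\cG_p$ has no hedge, and
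\item computes the set of $\Delta\geq0$ such that $\bA$, shifted back by $\Delta$ steps, is disjoint from $\bY$ and has an identifiable effect on $\bY$. This set is ultimately periodic.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the theorem of \citet{buchi1962}: the monadic second-order theory of $(\mathbb N_0,<)$ is decidable, and a formula with one free number variable defines an ultimately periodic set that can be computed from the formula.

Identify the vertex $(i,-n)$ with the number $n$ on track $i$. A subset of $\bV_{\leq0}$ is then a tuple of $|\bI|$ subsets of $\mathbb N_0$. The edge relation of $\cD$ is definable because lags are bounded. Reachability along a definable relation is definable by quantifying over the sets that are closed under it. A set is finite if and only if it is bounded. The set $\bO_p$ and the shifted set $\bA$ are definable from $p$ and $\Delta$. Hence so are the edges of $\cG_p$ and $\cG_\infty$, the set $\bY^*$, and the existence of a finitely rooted hedge. Now apply Theorems~\ref{thm:main} and~\ref{thm:window}.
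\end{proof}

\section{Conclusions}\label{sec:conclusions}

\paragraph*{Summary}
We solved Problem~\ref{problem} for regular models. Finitely rooted hedges are the only obstruction to identification from a stationary law. Hedges in the marginal ts-ADMGs are the only obstruction to identification from finite windows. Every effect thus falls into one of three decidable classes: identifiable from a finite window, identifiable only from the whole process, or not identifiable. The second class is non-empty by Example~\ref{ex:window}.

\paragraph*{Significance}
Theorem~\ref{thm:main} is the counterpart for stationary time series of the completeness theorem for the ID algorithm. It does not depend on a window, and the required Markov property is proved from the model assumptions. Theorem~\ref{thm:window} shows exactly what can be achieved with finite marginal graphs.

\paragraph*{Limitations}
Regularity excludes deterministic mechanisms and systems that explode when a feedback loop is opened. Necessity in Theorem~\ref{thm:main} refers to the nonparametric class. If only finite state spaces are allowed, then our criterion remains sufficient and finite hedges remain obstructions, but we do not know which infinite hedges are obstructions. We do not address generic identifiability in parametric families, estimation rates, or the efficiency of the decision procedure.

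\appendix

\section{Counterexamples}\label{sec:examples}

\paragraph*{Example~\ref{ex:cut}}
Here $\bY^*=\{a_0,b_0\}$. The vertex $a_0$ has no bidirected edge in $\cG_\infty$, so any hedge has $\bR=\{b_0\}$. The bidirected edges form the path $a_{-1}\lr b_0\lr a_{-2}\lr b_{-1}\lr a_{-3}\lr\cdots$. If $b_t\in\bF$ with $t\leq-1$, then connectedness forces $a_{t-1}\in\bF$, and (H3) forces its only child $b_{t-1}$ into $\bF$. So no hedge is finite. The set $\bF=\{b_t:t\leq0\}\cup\{a_t:t\leq-2\}$ gives a finitely rooted hedge.

For explicit witnesses, let $U,U',N,N'$ be independent standard Gaussian white noises. In both models, let $a_t=\sqrt{5/8}\,U_t+\sqrt{5/16}\,U'_t+\tfrac14N_t$. The two mechanisms for $b$ are
\begin{align*}
b_t&=4a_t+e_t, & e_t&=\sqrt{8/5}\,U_{t-1}+\sqrt{2/5}\,N'_t,\\
b_t&=\tfrac12b_{t-1}+4a_t+e'_t, & e'_t&=-\sqrt{8/5}\,U_{t-1}-\sqrt{4/5}\,U'_{t-2}+\sqrt{1/10}\,N'_t.
\end{align*}
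Both models are regular by Proposition~\ref{prop:classes}. In the first, the residual $b_t-\frac12b_{t-1}-4a_t$ equals $e_t-\frac12e_{t-1}-2a_{t-1}$. It is white noise with variance $5/2$. Its covariance is $-1$ with $a_{t-1}$, $-1/2$ with $a_{t-2}$, and $0$ with every other $a_s$. The same is true of $e'_t$. In both models $b$ is obtained from $a$ and this residual by the same stable filter, so the observed laws agree.

\paragraph*{Example~\ref{ex:window}}
Here $\bY^*=\{b_0\}$. In $\cG_\infty$ no bidirected path joins $b_0$ to $a_0$, so Theorem~\ref{thm:main} gives identifiability. In $\cG_p$, the path $a_{-p}\leftarrow b_{-p-1}\lr b_{-p}$ induces $a_{-p}\lr b_{-p}$. Hence $\bR=\{b_0\}$ and $\bF=\bO_p$ form a hedge, and by Theorem~\ref{thm:window} no finite window suffices.

\paragraph*{Example~\ref{ex:roots}}
Here $\bY^*=\{r_0\}\cup\{s_t,y_t:t\leq0\}$. The sets $\bR=\{r_0\}\cup\{s_t:t\leq0\}$ and $\bF=\bR\cup\{a_t,z_{t-1}:t\leq0\}$ form a hedge. Now consider any hedge. It contains $a_0$, and it contains no $y_t$ because these vertices have no bidirected edges. If $a_t\in\bF$, then connectedness forces $z_{t-1},s_{t-1}\in\bF$. Condition (H3) then forces $a_{t-1}\in\bF$ and $s_{t-1}\in\bR$. So $\bR$ is infinite, and Theorem~\ref{thm:main} gives identifiability.

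\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Propositions~\ref{prop:classes} and~\ref{prop:laws}}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
Only (R2) in part 2 needs an argument. Let $a'=1+a+\max_v\E|e_v|$, and let $u=\sum_{k\geq0}C^k(a',\dots,a')^\top$. Then $u_i=a'+(Cu)_i\geq1$. Induction along $\prec$ on the finite set $\bW$ gives $\E|X_{(i,t)}|\leq u_i$ under $P^\bW$.
\end{proof}

From now on the model is regular. By (R1) and Scheff\'e's lemma, each mechanism is continuous in the parents with respect to total variation. In particular, it maps compact sets of parent values to tight families of laws.

For $\bW\subseteq\bV$, a \emph{$\bW$-solution} is a law whose marginals at $(i,t)$, $t\in\mathbb Z$, are tight for each $i$, and which satisfies at every $v$:
\begin{equation}\label{eq:S}
\text{given all $\prec$-earlier variables, $X_v$ has $\mu_v$-density $\kappa_v$ if $v\in\bW$, and $1$ otherwise.}
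\end{equation}
We write $X_{<s}$ for the variables before time $s$.

\begin{lemma}\label{lem:tail}
Let $P$ be a $\bW$-solution and $\bC\subseteq\bV_{\leq0}$. Then $\bigcap_{s<0}\sigma(X_\bC,X_{<s})=\sigma(X_\bC)$ up to $P$-null sets.
\end{lemma}

\begin{proof}
Restrict $P$ to $\bV_{\leq0}$. Let $X,X'$ both have law $P$, agree on $\bC$, and be conditionally independent given $X_\bC$. Call their joint law $\tilde P$. For $s\leq-\ell$, let $\bH_s$ be the finite set of vertices outside $\bC$ with time in $[s,0]$. Let $S_s$ be the map that swaps $X_{\bH_s}$ and $X'_{\bH_s}$. Given all other coordinates, these two blocks have a joint density proportional to
\[
\prod_{v\in\bW,\ s\leq t(v)\leq0}\kappa_v(X)\,\kappa_v(X').
\]
The swap changes only the factors with $t(v)<s+\ell$. Fix compact sets $K_i\subseteq\cX_i$. Let $\Omega_s$ be the event that all coordinates of $X$ and $X'$ with time in $[s-\ell,s+\ell)$ lie in the respective $K_i$. By (R1) there is $c>0$, depending on the $K_i$ but not on $s$, such that
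\begin{equation}\label{eq:swap}
\tilde P(S_s\Gamma)\geq c\,\tilde P(\Gamma)\qquad\text{for all events }\Gamma\subseteq\Omega_s .
\end{equation}

Let $B$ belong to the intersection, and put $\eta=\tilde P(X\in B,\,X'\notin B)$. This is the expectation of $P(B\mid X_\bC)(1-P(B\mid X_\bC))$, so it suffices to show that $\eta=0$. Suppose $\eta>0$. By tightness, choose the $K_i$ with $\tilde P(\Omega_s)\geq1-\eta/2$ for all $s$. Given $\delta>0$, choose an event $B'$ that depends on finitely many coordinates and has $P(B\triangle B')<\delta$. Choose $s$ earlier than these coordinates.

The event $\Gamma=\{X\in B,\,X'\notin B'\}\cap\Omega_s$ has probability at least $\eta/2-\delta$. After the swap, the first copy agrees with the old $X$ on $\bC\cup\bV_{<s}$ and with the old $X'$ from time $s$ on. It therefore lies in $B\setminus B'$. By \eqref{eq:swap}, $\delta\geq c\,(\eta/2-\delta)$, which is false for small $\delta$.
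\end{proof}

\begin{lemma}\label{lem:conv}
There is at most one $\bW$-solution. Let $P_n$ be laws whose marginals at $(i,t)$ are tight over $n$ and $t$ for each $i$. Suppose that, at each $v$, \eqref{eq:S} holds under $P_n$ for all large $n$. Then $P_n$ converges weakly to a $\bW$-solution.
\end{lemma}

\begin{proof}
Let $P,P'$ be $\bW$-solutions. Their average $P''$ is one too. Let $f$ be a bounded function of finitely many coordinates. By \eqref{eq:S}, the conditional expectation of $f$ given $X_{<s}$ has a version $h_s$ common to all three laws. By reverse martingale convergence and Lemma~\ref{lem:tail} with $\bC=\emptyset$, we have $h_s\to\int f\,dP''$ almost surely under $P''$ as $s\to-\infty$. The same then holds under $P$ and $P'$. Hence $\int f\,dP=\int f\,dP'$.

By Prokhorov's theorem, $(P_n)$ is relatively compact. Every limit point inherits the tightness bounds. It also inherits \eqref{eq:S}, which can be tested with bounded continuous functions of finitely many coordinates because the mechanisms are continuous. Uniqueness gives convergence.
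\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:laws}]
Take finite sets $\bK_n\to\bV$. By (R2), Lemma~\ref{lem:conv} applies to $P^{\bW\cap\bK_n}$. Define $P^\bW$ as the limit, which is the unique $\bW$-solution. The compact sets from (R2) now serve for all $\bW$ at once, so Lemma~\ref{lem:conv} also gives continuity. Time shifts of $P^\bV$, and all stationary laws with the given mechanisms, are $\bV$-solutions and hence equal $P^\bV$.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:reduction} and~\ref{prop:rules}}
Call $\bN\subseteq\bV$ \emph{$\bW$-closed} if $\pa(v)\subseteq\bN$ for all $v\in\bN\cap\bW$. In that case
\begin{equation}\label{eq:closed}
P^{\bW\cap\bN}=P^\bW|_{\bN}\otimes\mu_{\bV\setminus\bN}.
\end{equation}
For finite $\bW$, this follows by integrating out $\bW\setminus\bN$ in reverse order. The general case follows by taking limits.

\begin{lemma}\label{lem:markov}
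Let $\bN=\bC\,\dot\cup\,\bH_1\,\dot\cup\,\bH_2\subseteq\bV_{\leq0}$ be $\bW$-closed. Suppose that no set $\{v\}\cup\pa(v)$ with $v\in\bN\cap\bW$ meets both $\bH_1$ and $\bH_2$. Then $X_{\bH_1}$ and $X_{\bH_2}$ are conditionally independent given $X_\bC$ under $P^\bW$.
\end{lemma}

\begin{proof}
Given $X_{<s}$, the variables in $\bN$ from time $s$ on have density $\prod\kappa_v$, the product being over $v\in\bN\cap\bW$ with $t(v)\geq s$. This is a function free of $\bH_2$ times a function free of $\bH_1$. So any finite parts of $X_{\bH_1}$ and $X_{\bH_2}$ are conditionally independent given $(X_\bC,X_{<s})$. Let $s\to-\infty$, and use reverse martingale convergence and Lemma~\ref{lem:tail}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
The set $\ov\bO$ is $\bV$-closed, so \eqref{eq:closed} gives the first claim. The set $\ov{\bY^*}\cup\bA$ is $(\bV\setminus\bA)$-closed, so $Q[\bY^*]$ and $P^{\bV\setminus\bA}$ agree on $\bA\cup\bY$. Again by \eqref{eq:closed}, $P^{\bV\setminus\bA}$ and $P^\bV$ agree on $\bV_{<-m}$. By \eqref{eq:S}, the law of $(X_\bA,X_\bY)$ under $Q[\bY^*]$ is therefore $\mu_\bA(dx)P(dy\mid\Do(x))$. This determines the effect for almost all $x$. The effect is weakly continuous in $x$ and $\mu_\bA$ has full support, so it is determined for all $x$.
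\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rules}]
Put $\bW=\ov\bF$. For rules 2 and 3, recall that $\bW=\ov{\bF_1}\,\dot\cup\,\ov{\bF_2}$, and that the latent parents of a vertex in $\ov{\bF_j}$ lie in $\ov{\bF_j}$.

\textbf{Rule 1.} The set $\bN=\ov\bH\cup(\bO\setminus\bF)$ is $\bW$-closed, and $\bW\cap\bN=\ov\bH$. Apply \eqref{eq:closed}.

\textbf{Rule 2.} Let $\bN$ be the set of vertices that precede $v$. Let $\bC=\bN\cap\bO$, let $\bH_1$ be the latent vertices of $\ov{\bF_1}$ in $\bN$, and let $\bH_2$ be the other latent vertices in $\bN$. The laws $P^\bW$ and $P^{\bW\setminus\{v\}}$ agree on $\bN$. By Lemma~\ref{lem:markov}, $X_{\bH_1}$ and $X_{\bH_2}$ are conditionally independent given $X_\bC$. All parents of $v$ lie in $\bC\cup\bH_2$. Hence, under both laws, $X_v$ is conditionally independent of $X_{\bH_1}$ given $X_\bC$.

No vertex of $\ov{\bF_2}$ comes after $v$. So both laws generate the later variables from $(X_\bC,X_v,X_{\bH_1})$ by the same mechanisms. It follows that the later observed variables have a common conditional law given $(X_\bC,X_v)$. Since $\kappa_v>0$, the two laws of $(X_\bC,X_v)$ have the same null sets, so the version is irrelevant. Finally, the observed marginal of $P^{\bW\setminus\{v\}}$ is $Q[\bF\setminus\{v\}]$, by \eqref{eq:closed} applied to $\bO\cup\ov{\bF\setminus\{v\}}$.

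\textbf{Rule 3.} Draw $\xi^1,\xi^2$ independently from $P^{\ov{\bF_1}}$ and $P^{\ov{\bF_2}}$. For $T>\ell$, define a law $P_T$ as follows. A vertex of $\ov{\bF_j}$ with time at least $-T$ follows its mechanism, but reads any parent earlier than $-T$ from $\xi^j$. Every other vertex $v$ is drawn from $\mu_v$.

Given $\xi^1,\xi^2$, the density is $\Phi_1\Phi_2$, where $\Phi_j$ is the product of the mechanisms used in $\ov{\bF_j}$. The two factors involve disjoint sets of latent coordinates. Integrating these out of $\Phi_j$ and averaging over $\xi^j$ gives $q_j^T$. Thus $P_T$ has observed marginal $q_1^Tq_2^T\mu_\bO$.

Under $P_T$, \eqref{eq:S} holds for $\bW$ at all times from $-T+\ell$ on. By Lemma~\ref{lem:conv}, it remains to check tightness. Let $\varepsilon>0$. Consider the coordinates of $\xi^1,\xi^2$ at times in $[-T-\ell,-T)$ and those of $X$ at times in $[-T,-T+\ell)$. With probability at least $1-\varepsilon$, they lie in compact sets that do not depend on $T$. On this event, the product of the mechanisms used at times in $[-T,-T+\ell)$ is at most a constant $M$. Hence, for every event $\Gamma$,
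\[
P_T(\Gamma)\leq\varepsilon+M\,P^{\bW_T}(\Gamma),\qquad \bW_T=\{v\in\bW:t(v)\geq-T+\ell\}.
\]
Tightness now follows from (R2).

\textbf{Rule 4.} Each vertex has finitely many descendants in $\bV_{\leq0}$, so $\ov{\bF_n}\to\ov\bF$. Apply Proposition~\ref{prop:laws}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:witness}}\label{sec:witness}
Let $\bR\subseteq\bF$ be a finitely rooted hedge in $\cG_p$, and put $\bB=\bF\setminus\bR$. Using shortest paths, choose maps $c,s:\bB\to\bF$ such that $n\to c(n)$ and $n\lr s(n)$ are edges of $\cG_p$, and such that iterating either map leads to $\bR$. Their fibres may be infinite. Choose $a^*\in\bA\cap\bB$ whose $c$-orbit contains no further vertex of $\bA$, and let $r^*\in\bR$ be the end of this orbit. Then $t(r^*)\geq-m$.

We first build two networks of $\pm1$-valued variables, called \emph{spins}. We then turn them into stationary models.

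\subsubsection{The networks}
Each spin sits at a vertex of $\bV_{\leq0}$, and its \emph{inputs} are spins sitting at parents of that vertex. A spin is specified by its conditional mean given its inputs. To \emph{relay} a spin along a path means to place a new spin at each successive vertex, equal to the previous one but flipped independently with a probability in $(0,\frac12)$. Different relays use different spins, even where their paths overlap.

\emph{Body.} For each $n\in\bB$ we place the following spins.
\begin{itemize}
\item A spin $Z_n$ sits at $n$ and is relayed along the middle vertices of a directed latent path to $c(n)$. Thus $c(n)$ receives $Z_n\eta_n$, where $\eta_n$ is independent noise with mean $\gamma_n\in(0,1]$.
\item A source spin with mean $\lambda_n\in(0,1)$ sits at the top of a confounding path between $n$ and $s(n)$, and is relayed along the middle vertices in both directions. Let $\zeta_n$ and $\zeta'_n$ be the spins received by $n$ and $s(n)$.
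\end{itemize}
For a parameter $\theta_n\in(0,1)$, define
\[
\alpha_n=\lambda_n+\theta_n(\zeta_n-\E\zeta_n),\qquad
\beta_n=\lambda_n+\frac{(1-\lambda_n^2)(\zeta'_n-\E\zeta'_n)}{\theta_n\operatorname{Cov}(\zeta_n,\zeta'_n)} .
\]
Then
\begin{equation}\label{eq:moments}
\E\alpha_n=\E\beta_n=\lambda_n,\qquad\E\alpha_n\beta_n=1 .
\end{equation}
So $(\alpha_n,\beta_n)$ has the mixed moments of two exact copies of the source spin. For $w\in\bF$ put
\[
d_w=\prod_{n:\,s(n)=w}\beta_n\prod_{n:\,c(n)=w}\frac{Z_n\eta_n}{\gamma_n}.
\]
This is a function of the spins received by $w$. For $w\in\bB$, the spin $Z_w$ has conditional mean $\alpha_wd_w$.

\emph{Head.} Choose a spanning tree of bidirected edges on $\bR$. For each tree edge and each $j\in\{1,2\}$, place a uniform spin at the top of a corresponding confounding path. Relay it along the middle vertices towards both ends, with flip probability $\frac14$ and the same path for both $j$. Let $g_{r,j}$ be the product of the spins of family $j$ received by $r\in\bR$. Place a spin $H_r$ at $r$ with conditional mean
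\[
\tfrac1{10}(d_rg_{r,1}+g_{r,2})\quad\text{if }r\neq r^*,\qquad
\pm\tfrac1{10}(d_rg_{r,1}-g_{r,2})\quad\text{if }r=r^* .
\]
The sign $\pm$ is the only difference between the two networks. Finally, relay each $H_r$ with flip probability $\frac14$ along a directed path of $\cD$ that avoids $\bA$ and ends in $\bY$. Such a path, possibly trivial, exists by (H1). Call the last spin $H'_r$. The head has finitely many spins because $\bR$ is finite.

\subsubsection{Choice of the parameters}
Every spin is an input to finitely many spins, and there are no spins after time $0$. So each spin $\sigma$ has a finite number $D_\sigma\geq1$ of descendants in the network, counting itself. Let $C_n$ be the sum of $D_\sigma$ over $Z_n$, the spins on the two paths chosen for $n$, and $Z_{s(n)}$ if $s(n)\in\bB$. These numbers do not depend on the parameters.

Without relay noise we would have $\alpha_n=(1-\theta_n)\lambda_n+\theta_n\zeta_n$, which is less than one in absolute value. Also, $(\alpha_n,\beta_n)$ would tend to $(\zeta_n,\zeta'_n)$ as $\theta_n\to1$. Given any $\tau_n\in(0,1)$, we can therefore choose first $\lambda_n$, then $\theta_n$, and then flip probabilities of at most $\tau_n$ on the confounding path, such that always
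\[
1-\lambda_n\leq\tau_n,\qquad|\alpha_n-\zeta_n|\leq\tau_n,\qquad|\beta_n-\zeta'_n|\leq\tau_n,\qquad a_n:=\max|\alpha_n|<1 .
\]
Choose the $\tau_n$ and these parameters by induction on the number of $s$-steps from $n$ to $\bR$, such that
\[
\sum_{n\in\bB}C_n\tau_n\leq1,\qquad\prod_{n:\,s(n)=w}(1+\tau_n)\leq a_w^{-1/3}\quad(w\in\bB).
\]
This is possible because $a_w$ is fixed before the $\tau_n$ with $s(n)=w$. Afterwards, choose flip probabilities of at most $\tau_n$ on the directed paths, so small that $\gamma_n^{-1}\leq1+\tau_n$ and $\prod_{c(n)=w}\gamma_n^{-1}\leq a_w^{-1/3}$ for $w\in\bB$.

Call a configuration \emph{finite} if only finitely many spins equal $-1$. On finite configurations the products $d_w$ converge. We have $|\alpha_wd_w|\leq a_w^{1/3}<1$ for $w\in\bB$, and $|d_r|\leq e^2<9$ for $r\in\bR$. So all conditional probabilities lie strictly between $0$ and $1$.

Let $\delta_\sigma\in(0,1)$ be the probability that $\sigma=-1$ when all its inputs are $+1$, maximized over the two networks. Then $\delta_\sigma\leq\tau_n$ on the two paths of $n$, and $\delta_{Z_w}\leq\tau_w+\sum_{s(n)=w}\tau_n$. Consequently
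\begin{equation}\label{eq:sum}
\sum_\sigma\delta_\sigma D_\sigma<\infty .
\end{equation}

\subsubsection{The observed spins have the same law}
We realize the body as follows. Draw all source spins and flips independently. Almost surely only finitely many sources equal $-1$ and only finitely many flips occur. Given these, draw independent spins $\varepsilon_w$, $w\in\bB$, with means
\[
\alpha_w\prod_{s(n)=w}\beta_n\prod_{c(n)=w}\frac{\eta_n}{\gamma_n}.
\]
Write $\varepsilon_\bJ=\prod_{w\in\bJ}\varepsilon_w$. For $\bJ\subseteq\bF$, let $\varphi(\bJ)$ be the product of $\lambda_n$ over all $n\in\bB$ such that exactly one of $n$ and $s(n)$ lies in $\bJ$. Put
\[
\Lambda=\prod_{s(n)\in\bR}\beta_n\prod_{c(n)\in\bR}\frac{\eta_n}{\gamma_n}.
\]
By \eqref{eq:moments}, independence and bounded convergence, every finite $\bJ\subseteq\bB$ satisfies
\begin{equation}\label{eq:cut}
\E\,\varepsilon_\bJ=\varphi(\bJ),\qquad\E[\Lambda\,\varepsilon_\bJ]=\varphi(\bJ\cup\bR).
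\end{equation}
In particular, $\sum_w\Pr(\varepsilon_w=-1)\leq\sum_n(1-\lambda_n)<\infty$. So almost surely only finitely many $\varepsilon_w$ equal $-1$. By bounded convergence, the first identity in \eqref{eq:cut} extends to infinite $\bJ\subseteq\bB$.

Let $Z_w$ be the product of $\varepsilon_n$ over all $n$ whose $c$-orbit contains $w$, including $n=w$. Then $Z_w=\varepsilon_w\prod_{c(n)=w}Z_n$. Hence $Z_w$ has the prescribed conditional mean given all earlier spins, the configuration is finite, and $Z=(Z_w)$ and $(\varepsilon_w)$ determine each other. Moreover,
\[
d:=\prod_{r\in\bR}d_r=\Lambda\prod_{c(n)\in\bR}Z_n=\Lambda\,\varepsilon_\bB .
\]
The function $\varphi$ is unchanged by taking complements in $\bF$. So for finite $\bJ\subseteq\bB$,
\[
\E[\Lambda\,\varepsilon_\bJ]=\varphi(\bJ\cup\bR)=\varphi(\bB\setminus\bJ)=\E[\varepsilon_\bB\,\varepsilon_\bJ].
\]
The $\varepsilon_\bJ$ span all functions of finitely many $\varepsilon_w$. Thus $\E[\Lambda\mid Z]=\varepsilon_\bB$, that is,
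\begin{equation}\label{eq:key}
\E[d\mid Z]=1 .
\end{equation}

Now condition on the body and expand the mean of $\prod_{r\in\bR'}H_r$ for a non-empty $\bR'\subseteq\bR$. Each term selects a family $j$ at each $r\in\bR'$. The term vanishes if one of the uniform spins occurs exactly once in it. Since the tree is connected, this happens unless $\bR'=\bR$ and all $r$ select the same family. Therefore, for a constant $\rho>0$,
\begin{equation}\label{eq:head}
\E\Big[\prod_{r\in\bR'}H_r\ \Big|\ \text{body}\Big]=
\begin{cases}\pm\rho\,(d-1)&\text{if }\bR'=\bR,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{eq:key}, in both networks the $H_r$ are independent uniform spins given $Z$. The only spins sitting in $\bO_p$ are the $Z_w$, the $H_r$ and relays of the $H_r$. So these spins have the same joint law in both networks.

\subsubsection{The effects differ}
The only spins sitting in $\bA$ are the $Z_w$ with $w\in\bA\cap\bB$. Fix them to values $x$. The other $Z_w$ still satisfy $Z_w=\varepsilon_w\prod_{c(n)=w}Z_n$, and \eqref{eq:head} still holds. Hence
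\[
\E\Big[\prod_{r\in\bR}H'_r\ \Big|\ \Do(x)\Big]=\pm\rho'\,\big(\E[d\mid\Do(x)]-1\big)
\]
for a constant $\rho'>0$. Flipping the value at $a^*$ flips the $Z_w$ along its $c$-orbit and no others, so it changes the sign of $d$. Thus $\E[d\mid\Do(x)]\neq1$ for some $x$. For this $x$, the spins sitting in $\bY$ have different laws in the two networks.

\subsubsection{From networks to regular stationary models}
Let $\Sigma_i$ be the set of spins sitting on component $i$, at any time. Let $\cX_i$ be the countable discrete space of finite configurations on $\Sigma_i$. It is finite if $\bF$ is finite. Let $\mu_i$ make the spins independent with $\Pr(\sigma=-1)=\delta_\sigma$. By \eqref{eq:sum}, this is a measure on $\cX_i$ with full support.

For each $k\in\mathbb Z$, take a copy of the network shifted by $k$ time steps. Every vertex $(i,t)$ then carries each $\sigma\in\Sigma_i$ exactly once. Its mechanism draws these spins independently, each from its inputs in its own copy. This mechanism does not depend on $t$. Given finite parent configurations, all but finitely many spins have only inputs equal to $+1$. By \eqref{eq:sum}, the output is therefore almost surely finite, and each finite configuration has positive probability. This proves (R1).

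For (R2), let $\bW$ be finite and suppose that a spin $\sigma$ equals $-1$ under $P^\bW$. Trace back through inputs equal to $-1$ as long as the current spin sits in $\bW$. We reach an ancestor $\sigma'$, possibly $\sigma$ itself, that equals $-1$ and either is randomized or has only inputs equal to $+1$. Hence
\[
P^\bW(\sigma=-1)\leq\sum_{\sigma'\text{ ancestor of }\sigma}\delta_{\sigma'} .
\]
By \eqref{eq:sum}, the right-hand side is summable over $\sigma$. So, uniformly in $\bW$ and $t$, with high probability all spins of a vertex outside a fixed finite set equal $+1$. This proves (R2).

The same bound holds in the realization constructed above, because its configuration is finite. Independent shifted copies of that realization therefore take values in the spaces $\cX_i$ and form a $\bV$-solution. By uniqueness, their law is $P^\bV$. The two models differ only in the mechanism of the component of $r^*$. Their effects differ, as the unshifted copy shows.

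It remains to compare the observed laws, which we can do copy by copy. For $p=\infty$, the spins on observable components are exactly those sitting in $\bO_\infty$, so the laws agree. For finite $p$, the window $\bO_{p-m}$ shows those spins of copy $k$ that, before shifting, sit in $\bI_O\times[m-p-k,\,-k]$. If $-k<t(r^*)$, they all precede the only altered spin, so their laws agree. Otherwise $-k\geq-m$ and hence $m-p-k\geq-p$. Then they all sit in $\bO_p$, and again their laws agree. \qed

\end{document}
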